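\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\st}[1]{\par\vspace{2mm}\noindent{\bf #1}\hspace{2mm}}
\newcommand{\pf}{\par\vspace{1mm}\noindent{\it Proof.}\hspace{2mm}}
\newcommand{\ep}{\hfill$\Box$\par\vspace{2mm}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cP}{{\cal P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Symmetry approach in boundary value problems on star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sine-Gordon and Zhiber-Shabat (Tzitzeica) equations are considered on any
number of half-lines joined at a vertex. It is proved that a determined vertex
condition of arbitrary order which is compatible with one higher symmetry
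splits into conditions on single edges and on pairs of edges. All such
conditions of the form $Q(u,u_x)=0$ are listed.
\end{abstract}

\section{Introduction}
Integrable boundary conditions on a half-line have been studied since the work
of E.~Sklyanin \cite{skl}. A test for them, based on higher symmetries, was
developed in \cite{hab93}, \cite{ggh}. I.~Habibullin \cite{hab} (see also
\cite{aggh}) used it to find all conditions $Q(u,u_x)=0$ compatible with the
third order symmetry of the sine-Gordon equation and with the fifth order
symmetry of the Zhiber-Shabat equation. The approach through conserved charges
leads to the same boundary potentials \cite{gz}, \cite{bcdr}. Two half-lines
can be joined by an integrable defect \cite{bcz}, which may carry an auxiliary
variable \cite{cz09}.

Much less is known about three or more half-lines. V.~Caudrelier \cite{cau}
formulated the inverse scattering method on a star graph. In \cite{sob}
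infinitely many integrals were found for the sine-Gordon equation with a
Kirchhoff condition, on solutions that satisfy additional relations at the
vertex. The work closest to ours is that of E.~Corrigan and C.~Zambon
\cite{cz20}. They studied purely transmitting junctions within a Lagrangian
ansatz and found strong restrictions, among them that the number of branches is
even. This suggests that an integrable vertex can join edges only in pairs.

Below we prove that it is so. No ansatz is made: the vertex condition may have
any order, contain auxiliary variables and depend on time, and a single higher
symmetry of any order is enough. We then extend the classification of
\cite{hab} to an arbitrary number of edges and an arbitrary higher symmetry.

Consider $N$ equations on the half-line $x>0$,
\begin{equation}
u^j_{tt}-u^j_{xx}=f_j(u^j),\qquad
f_j(u)=\alpha_je^{u}+\beta_je^{-\nu_ju},\qquad j=1,\dots,N,      \label{eq}
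\end{equation}
where $\alpha_j\beta_j\ne0$ and $\nu_j\in\{1,2\}$. The case $\nu=1$ is the
sine-Gordon equation (up to $u\to iu$), and $\nu=2$ is the Zhiber-Shabat
equation. Unequal wave speeds are removed by scaling $x$ on each edge. All
considerations are local and complex analytic.

Put $v^j=u^j_x$ and $D=\pa_t$. Let $y^1,y^2,\dots$ be a finite list consisting
of the Cauchy data $u^j,v^j$ at $x=0$ and, possibly, of auxiliary functions of
$t$. A {\it vertex condition} is a system of ordinary differential equations
for them, taken in the solved form
\begin{equation}
D^{k_s}y^s=Y^s,\qquad k_s\ge0,                                    \label{vc}
\end{equation}
where $s$ runs over some of the indices. The $Y^s$ are analytic functions of
$t$ and of finitely many of the derivatives $D^ky^l$ that remain free. These
derivatives and $t$ are coordinates on a manifold $\Sigma$, on which $D$ is a
vector field.

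Let $u^j_\tau=g^j$ be symmetries of the equations (\ref{eq}) without explicit
dependence on $x,t$. The symmetry is {\it higher on the edge} $j$ if $g^j$ has
order at least two. The vertex condition is {\it compatible} with the symmetry
if there is a vector field $\pa_\tau$ on $\Sigma$ which commutes with $D$ and
satisfies
$$
\pa_\tau u^j=g^j,\qquad \pa_\tau v^j=\pa_xg^j,
$$
the higher $x$-derivatives being eliminated by (\ref{eq}). In the absence of
auxiliary variables this is the criterion of \cite{ggh}, \cite{hab}.

For a set $J$ of edges let $r(J)$ be the largest number of functions among
$u^j,v^j$, $j\in J$, that satisfy no differential relation on $\Sigma$. We call
the vertex condition {\it determined} if
$$
r(\{1,\dots,N\})=N,\qquad r(J)\ge|J|\quad\mbox{for all }J.
$$
Thus $N$ conditions are imposed in all, and no $k$ edges carry more than $k$ of
them. This is the count that leaves one arbitrary incoming wave on each edge.

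\st{Theorem 1.} {\it Let a vertex condition be compatible with a symmetry which
is higher on every edge. Then the edges can be divided into blocks $I$ with the
following properties.

{\rm(i)} $r(I)=r(\{j\})\le2$ for each $j\in I$, and
$r(\{1,\dots,N\})=\sum_Ir(I)$.

{\rm(ii)} All edges of a block have the same $\nu$.

{\rm(iii)} Near a generic point of $\Sigma$ there is a finite set of functions
$w$, obeying a closed system $w_t=W(w)$, such that on the level sets of $w$ the
Cauchy data of different blocks, taken with all their $t$-derivatives, are
independent of each other.

If the condition is determined, then every block is either one edge with $r=1$
(a boundary) or two edges with $r=2$ (a defect).}
\vspace{2mm}

So different blocks can share only parameters $w$ on which the waves have no
influence. Such parameters do occur, as in the condition $u^j_x=we^{-u^j}$,
$w_t=0$ for Zhiber-Shabat edges. Conversely, any union of compatible conditions
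on disjoint blocks is compatible. The theorem reduces the problem to one and
two edges; we do not list the blocks of higher order. For conditions of the
form considered in \cite{hab} the answer is explicit.

\st{Theorem 2.} {\it A determined condition $Q(u,u_x)=0$, where
$u=(u^1,\dots,u^N)$, is compatible with a symmetry higher on every edge if and
only if near a generic point it is a union of conditions of the following kinds
on disjoint blocks:
\begin{align}
&u=c_1\quad\mbox{or}\quad u_x=c_1e^{u/2}+c_2e^{-u/2}&&(\nu=1),   \label{l1}\\
&u_x=c_1e^{u/2}+c_2e^{-u},\quad c_1(c_2^2-\beta)=0&&(\nu=2),     \label{l2}\\
&u^j=\epsilon u^i+c,\quad u^j_x=\mp\epsilon u^i_x&&(i\ne j).     \label{l3}
\end{align}
In (\ref{l3}) one has $\epsilon^2=1$ and $f_j(\epsilon u+c)=\epsilon f_i(u)$.
Each of these conditions is compatible with infinitely many linearly
independent higher symmetries.}
\vspace{2mm}

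The upper sign in (\ref{l3}) glues two half-lines into a line, and the lower
sign makes one edge a copy of the other.

The plan of the proof is as follows. The linearized equation on each edge
splits formally into two channels, an incoming and an outgoing one. A
compatible vertex condition can relate two channels only if the symmetry acts
on them in the same way. This forces infinitely many fluxes of the two channels
to agree, which is possible only if the channels are proportional. Finally, a
differential relation cannot involve one channel of an edge without the other.
The tools are formal diagonalization \cite{ds}, the conservation laws generated
by a linearized equation \cite{cll}, \cite{mss}, and the module of
differentials as it is used in control theory \cite{amp}.

\vspace{3mm}
Let us begin with one edge and omit the index $j$. Put $\pa_\pm=D\pm\pa_x$ and
$u_k^\pm=\pa_\pm^ku$, so that $\pa_+\pa_-u=f(u)$. Let $\cA$ be the ring of
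polynomials in $e^{\pm u}$ and $u^\pm_k$, $k\ge1$, or equivalently in
$e^{\pm u},u_t,u_{tt},\dots,v,v_t,\dots$. A symmetry is a solution $g$ of the
linearized equation
\begin{equation}
\pa_+\pa_-\phi=f'(u)\phi .                                        \label{lin}
\end{equation}
All symmetries without explicit $x,t$ belong to $\cA$ \cite{zs}. If
$\theta=A\,du+B\,dv$ is a form whose coefficients are differential operators in
$D$, we write $\theta(\phi)=A\phi+B\phi_x$. By a series we mean a formal
Laurent series in $\la^{-1}$; its degree is the highest power of $\la$ in it.

We use the Lax pair of Toda type \cite{mik}, \cite{ds}
$$
\nabla_+=\pa_++u_1^+H+zE,\qquad \nabla_-=\pa_-+z^{-1}F .
$$
Here $H={\rm diag}(\frac12,-\frac12)$ for $\nu=1$, $H={\rm diag}(1,0,-1)$ for
$\nu=2$, and in terms of matrix units
$$
E=\sum_{i=1}^{\nu}E_{i,i+1}+E_{\nu+1,1},\qquad
F=\frac\nu2\Big(\alpha e^u\sum_{i=1}^{\nu}E_{i+1,i}
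-\beta e^{-\nu u}E_{1,\nu+1}\Big).
$$
One has $[E,F]=fH$, $[F,[E,H]]=f'H$ and $\pa F/\pa u=[F,H]$. Therefore
\begin{equation}
[\nabla_+,\nabla_-]=0,\qquad [\nabla_-,[\nabla_+,H]]=f'H.         \label{lax}
\end{equation}
If a matrix $\Psi$ commutes with $\nabla_\pm$, then
$\pa_\pm\tr(Y\Psi)=\tr([\nabla_\pm,Y]\Psi)$ for every $Y$, and so $\tr(H\Psi)$
solves (\ref{lin}). We also write $D+V=\frac12(\nabla_++\nabla_-)$.

The matrix $E$ has simple spectrum. In its eigenbasis, the discrete Fourier
basis, $H$ has zero diagonal and all products $H_{rs}H_{sr}$, $r\ne s$, have
the same nonzero value. By the diagonalization lemma of \cite{ds} there is a
series $G=1+\sum_{k\ge1}G_kz^{-k}$ such that
$$
G^{-1}\nabla_\pm G=\pa_\pm+h_\pm,\qquad h_+=zE+O(z^{-1}),\qquad
h_-=O(z^{-1}),
$$
where $h_\pm$ commute with $E$. The entries of $G_k$ are polynomials in the
$u^+_l$, homogeneous of weight $k$ when $u_l^+$ has weight $l$.

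In the eigenbasis of $E$ let $e$ be the matrix unit at a place $(r,s)$,
$r\ne s$, and let $Z$ be the difference of the units at $(r,r)$ and $(s,s)$.
Introduce a formal exponential $\chi$ by the rule
$\pa_\pm\chi=-\tr(Zh_\pm)\chi$. Then $\Psi_e=\chi\,GeG^{-1}$ commutes with
$\nabla_\pm$, so $\phi_e=\tr(H\Psi_e)$ is a formal solution of (\ref{lin}).
Put $\la=-\frac12z\tr(ZE)$. Since $\tr(He)\neq0$,
\begin{equation}
\pa_\pm\phi_e=P_\pm\phi_e,\qquad P_+=2\la+O(\la^{-1}),\qquad
P_-=O(\la^{-1}),                                                  \label{wave}
\end{equation}
where the series $P_\pm$ have coefficients in $\cA$. Fix one such $e$ and put
$\phi^+=\phi_e$. Let $\phi^-$ be obtained from $\phi^+$ by the reflection
$x\to-x$. Then
$$
D\phi^\pm=p^\pm\phi^\pm,\qquad p^\pm=\la+\sum_{k\ge1}p_k^\pm\la^{-k}.
$$
The coefficients $p_k^\pm$ are the fluxes of the conservation laws
$D(\phi^\pm_x/\phi^\pm)=\pa_xp^\pm$.

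We need their variational derivatives. Put $R=GZG^{-1}$ and
$$
g^+=-\tfrac12\tr(HR)=\sum_{k\ge1}g_k^+\la^{-k},
$$
and define $g_k^-$ by reflection. The $g_k^\pm$ are symmetries, because $R$
commutes with $\nabla_\pm$. For $h=\frac12(h_++h_-)$ we have
$dh=G^{-1}(dV)G+[D+h,G^{-1}dG]$. Hence $dp^+\equiv-\tr(R\,dV)$ modulo
$t$-derivatives of forms. Substituting
$2\,dV=(D\,du+dv)H+[\nabla_-,H]\,du$ gives
\begin{equation}
dp_k^\pm\equiv\pm\big(g_k^\pm\,dv-(\pa_xg_k^\pm)\,du\big).        \label{var}
\end{equation}
The polynomial $g_k^+$ has weight $k$. The part $R_1$ of $R$ linear in the
$u_l^+$ satisfies $(\pa_++z\ad E)R_1=u_1^+[Z,H]$. On the off-diagonal matrix
units $\ad E$ and $\ad Z$ have the eigenvalues $\zeta\tr(ZE)$ and
$\zeta+\zeta^{-1}$, where $\zeta$ runs over the roots of
$\zeta^{\nu(\nu+1)}=1$. So the coefficient of $u_k^+$ in $g_k^+$ is a nonzero
multiple of $\sum_\zeta(\zeta+\zeta^{-1})\zeta^{-k}$. It differs from zero
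exactly when $k\equiv\pm1$ modulo $\nu(\nu+1)$. We call these numbers $k$ the
{\it exponents} of the edge.

Pseudodifferential operators $S=\sum_{k\le m}s_kD^k$ act on expressions
$y\phi^\pm$, where $y$ is a series. The map $S\mapsto S\phi^\pm/\phi^\pm$ is a
bijection from operators to series, which takes order to degree. The Riccati
equation $\Lambda_x+\Lambda^2=D^2-f'$ has exactly one solution $\Lambda_\pm$
with leading term $\pm D$, and
\begin{equation}
\pm\Lambda_\pm=D-\tfrac12f'D^{-1}+\tfrac14f''\cdot(u_t\pm v)D^{-2}+\dots
                                                                  \label{La}
\end{equation}
By (\ref{lin}) and (\ref{wave}), the operator that takes $\phi_e$ to
$\pa_x\phi_e$ solves the Riccati equation and has leading term $D$. Hence
$\pa_x\phi_e=\Lambda_+\phi_e$ for every $e$, and likewise
$\phi^-_x=\Lambda_-\phi^-$.

The first lemma says that no constraint on the Cauchy data can turn
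$\Lambda_\pm$ into a ratio of differential operators.

\st{Lemma 1.} {\it Let $\cA\to\cF$ be a homomorphism into a differential field,
commuting with $D$. If $A,B\in\cF[D]$ are not both zero, then
$A+B\Lambda_\pm\ne0$ over $\cF$.}

\pf By reflection it suffices to treat $\Lambda_+$. Suppose that
$A+B\Lambda_+=0$ and put $\theta=A\,du+B\,dv$. The forms $du$, $du_k^\pm$
$(k\ge1)$ are a basis of $\cF[D]du\oplus\cF[D]dv$ over $\cF$. Define an
$\cF$-linear map $Y$ by $Y(du)=H$, $Y(du_k^\pm)=(\ad\nabla_\pm)^kH$. By
(\ref{lax}), every form $\theta'$ satisfies
$$
Y(D\theta')=[D+V,Y(\theta')],\qquad \theta'(\phi_e)=\tr(Y(\theta')\Psi_e).
$$
All the forms $D^k\theta$ vanish on all $\phi_e$. Hence the matrices
$G^{-1}Y(D^k\theta)G$ are diagonal in the eigenbasis of $E$, and the
$Y(D^k\theta)$ commute with each other.

By (\ref{wave}), $du_k^+(\phi_e)/\phi_e$ has degree $k$ for $k\ge0$, while
$du_k^-(\phi_e)/\phi_e$ has negative degree for $k\ge1$. So
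$\theta=\sum_{k=1}^mc_k\,du_k^-$ with $c_m\ne0$, and the lowest term of
$Y(D^k\theta)$ in $z$ is $2^{-k}c_mz^{-m-k}(\ad F)^{m+k}H$. Thus the matrices
$(\ad F)^kH$, $k\ge m$, commute.

Over the algebraic closure of $\cF$, conjugation by a suitable diagonal matrix
fixes $H$ and takes $F$ to a nonzero multiple of $E^{-1}$. Therefore $H$ lies
in an invariant subspace on which $\ad F$ is invertible. It follows that $H$
and $[F,H]$ are linear combinations of the $(\ad F)^kH$, $k\ge m$. But
$[H,[F,H]]\ne0$, a contradiction. \ep

\st{Lemma 2.} {\it Let $u_\tau=g$ be a symmetry and let $q=dg(\phi^+)/\phi^+$.
Then $\pa_\pm q=\pa_\tau P_\pm$.}

\pf Put $\delta_\pm=\pa_\tau P_\pm-\pa_\pm q$, so that
$\pa_-\delta_+=\pa_+\delta_-$. Apply $\pa_\tau$ to the identity
$\pa_+P_-+P_+P_-=f'$, and linearize $\pa_+\pa_-g=f'g$ in the direction
$\phi^+$. The difference of the results is
$$
(\pa_++P_+)\delta_-=-P_-\delta_+ .
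$$
So $\deg\delta_-\le\deg\delta_+-2$, and it suffices to show that $\delta_+=0$.

Otherwise its leading coefficient $\delta$ satisfies $\pa_-\delta=0$. Then
$\pa_-$ annihilates $d\delta(\phi^-)$. Since $\pa_-$ raises the degree of every
nonzero $y\phi^-$, we get $d\delta(\phi^-)=0$. By Lemma 1 for the field of
fractions of $\cA$, $\delta$ is a number. Now take a constant solution $u_0$ of
$f(u_0)=0$. As $f'(u_0)\ne0$, equation (\ref{lin}) shows that $g$ vanishes on
this solution. Hence $\delta_+$ vanishes on it too, and $\delta=0$. \ep

In particular, the coefficients of the positive powers of $\la$ in $q$ are
numbers. If $u_n^+$, $n\ge1$, is the highest of the $u_k^+$ in $g$, then
$q=(2\la)^n\pa g/\pa u^+_n+\dots$, so $\pa g/\pa u_n^+$ is a number. A
homogeneous symmetry of weight $k$ in the $u^+_l$ is therefore determined by
its coefficient of $u_k^+$. If $k$ is not an exponent, we obtain $g_k^\pm=0$,
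and by (\ref{var}) the flux $p_k^\pm$ is a $t$-derivative plus a constant.

\vspace{3mm}
Let us now turn to the vertex, assuming that the condition (\ref{vc}) is
compatible with a symmetry $\pa_\tau$. Let $\cF$ be the field of germs of
meromorphic functions on $\Sigma$, each depending on finitely many coordinates.
Let $C=\{c\in\cF:Dc=0\}$. We call the elements of $C$ constants, although
$\pa_\tau$ need not annihilate them.

The space $\Omega$ of one-forms on $\Sigma$ is a module over $\cF[D]$,
generated by $dt$ and the $dy^s$. The ring $\cF[D]$ has a skew field of
fractions $\cF(D)$, in which common denominators exist on either side. It lies
in the skew field $\cK=\cF((D^{-1}))$ of pseudodifferential operators. Put
$$
M=\cK\otimes_{\cF[D]}\Omega,\qquad M_j=\cK\,du^j+\cK\,dv^j\subset M,\qquad
M_J=\sum_{j\in J}M_j .
$$
These spaces are obtained from spaces over $\cF(D)$ by extension of scalars,
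and $r(J)=\dim_{\cK}M_J$. Note that $dc=0$ in $M$ for $c\in C$, because
$D\,dc=0$.

A {\it channel} is a pair $a=(j,\pm)$. We denote by $\bar a$ the other channel
of the same edge, and by $\phi_a$, $p_a$, $p_{a,k}$, $g_{a,k}$, $\Lambda_a$ the
objects constructed above. The space $L_a=\cF((\la^{-1}))\phi_a$ is
one-dimensional over $\cK$. Let $\pa_\tau$ act on it by
$$
\pa_\tau\phi_a=q_a\phi_a,\qquad q_a=dg^j(\phi_a)/\phi_a .
$$
By Lemma 2 this action commutes with $D$. From now on a homomorphism is a
$\cK$-linear map commuting with $\pa_\tau$. We call the channel {\it fast} if
$\deg q_a\ge2$. The leading coefficient of $q_a$ is then a number. An edge on
which the symmetry is higher has a fast channel.

Let $\Omega_j$ be the free module $\cF[D]du^j\oplus\cF[D]dv^j$. By Lemma 2, the
map $\theta\mapsto(\theta(\phi_a),\theta(\phi_{\bar a}))$ commutes with
$\pa_\tau$. Since $\Lambda_+-\Lambda_-$ is invertible, it identifies
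$\cK\otimes\Omega_j$ with $L_a\oplus L_{\bar a}$. We thus obtain homomorphisms
$L_a\to M$. Let $\om_a$ be the image of $\phi_a$. Then the image in $M$ of a
form $\theta=A\,du^j+B\,dv^j$ is
\begin{equation}
(A+B\Lambda_a)\,\om_a+(A+B\Lambda_{\bar a})\,\om_{\bar a}.        \label{im}
\end{equation}
By Lemma 1, both coefficients in (\ref{im}) are nonzero if $\theta\ne0$ in
$\Omega_j$.

\st{Lemma 3.} {\it Let $a$ be a channel of the edge $i$. If $\om_a\in M_J$,
then $M_i\subset M_J$. In particular, $\om_a=0$ implies $M_i=0$.}

\pf The vectors $du^i,dv^i$ are linearly dependent modulo $M_J$ over $\cK$, and
hence over $\cF(D)$. Clearing denominators, we find a nonzero
$\theta\in\Omega_i$ with image in $M_J$. By (\ref{im}), $\om_{\bar a}\in M_J$.
\ep

\st{Lemma 4.} {\it Let $a,b$ be channels and $\om_a\ne0$. Suppose that for
infinitely many exponents $k$ of the edge of $a$ there is a relation
\begin{equation}
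p_{a,k}+\sum_{l<k}c_{kl}\,p_{a,l}+\sum_{l\le k}c'_{kl}\,p_{b,l}\in D\cF+C,
\qquad c_{kl},c'_{kl}\in C.                                       \label{rel}
\end{equation}
Then the $c'_{kl}$ are not all zero, and $\om_a\in\cK\om_b$.}

\pf Choose an $\cF[D]$-linear map $\gamma:\Omega\to\cF[D]$ which does not
vanish on both of the forms $du,dv$ of the edge of $a$. To get one, take a
linear functional on $\cF(D)\otimes\Omega$ with this property and multiply it
on the right by a common denominator of its values on the generators. For each
channel put
$$
\theta_{(j,\pm)}=\pm\big(\gamma(dv^j)^*du^j-\gamma(du^j)^*dv^j\big)
\in\Omega_j,
$$
where the star denotes the formal adjoint. Then $\theta_a\ne0$. The map
$\rho\mapsto\gamma(d\rho)^*(1)$ from $\cF$ to $\cF$ is $C$-linear and
annihilates $D\cF+C$. By (\ref{var}) it takes $p_{a,l}$ to $\theta_a(g_{a,l})$,
and similarly for $b$. So (\ref{rel}) gives the identity
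\begin{equation}
\theta_a(g_{a,k})+\sum_{l<k}c_{kl}\,\theta_a(g_{a,l})
+\sum_{l\le k}c'_{kl}\,\theta_b(g_{b,l})=0.                       \label{tan}
\end{equation}

We compute the differentials of its terms. Write $\theta_a=\sum\xi_s\,dz_s$,
where $\xi_s\in\cF$ and the $z_s$ are finitely many of the $D^iu$, $D^iv$. Let
$X_l$ be the derivation defined by the symmetry $g_{a,l}$. Then
$$
d\big(\theta_a(g_{a,l})\big)=\sum X_l(z_s)\,d\xi_s+\sum\xi_s\,dX_l(z_s).
$$
The first sum is an $\cF$-linear combination of fixed forms. For the second,
let $dz_s(\phi_a)=\sigma_s\phi_a$ and $dg_{a,l}(\phi_a)=q^{(l)}\phi_a$. By
Lemma 2 its component in $L_a$ is
$$
\sum\xi_sX_l(\sigma_s)\,\phi_a+q^{(l)}\theta_a(\phi_a).
$$
The degree of $X_l(\sigma_s)$ is bounded independently of $l$. The component in
$L_{\bar a}$ has the same form, with $q^{(l)}$ replaced by
$dg_{a,l}(\phi_{\bar a})/\phi_{\bar a}$, which has negative degree. So for
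every $\cK$-linear functional $\eta$ on $M$,
$$
\eta\big(d(\theta_a(g_{a,l}))\big)=T_l\,\eta(\om_a)
+(\mbox{an operator of order bounded in }l),
$$
where $T_l\phi_a=q^{(l)}\theta_a(\phi_a)$. By Lemma 1 the series
$\theta_a(\phi_a)/\phi_a$ is nonzero, say of degree $m$. Then $T_l$ has order
$l+m$ if $l$ is an exponent, and $T_l=0$ otherwise. A formula of the same kind
holds for $b$.

If the lemma fails, we can choose $\eta$ so that $\eta(\om_a)=1$ and all
$c'_{kl}\,\eta(\om_b)=0$. Apply $\eta\circ d$ to (\ref{tan}). For large $k$ the
result has order $k+m$, and so it cannot vanish. \ep

\st{Lemma 5.} {\it Let $a$ be fast and $\om_a\ne0$. Then every endomorphism of
$L_a$ is multiplication by a series with coefficients in $C$.}

\pf We omit the index $a$. By Lemma 4 there is a least $k\ge1$ with
$\rho=p_k\notin D\cF$. After multiplying $\phi$ by
$\exp(-\sum_{l<k}\la^{-l}D^{-1}p_l)$ we may assume that
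$p=\la+\rho\la^{-k}+\dots$. Then
$D^s\phi=(p^s+O(\la^{s-k-2}))\phi$ for all integers $s$.

Write $\pa_\tau\phi=q\phi=\ell\phi$ with $\ell=\sum_{j\le n}\ell_jD^j$. Here
$n\ge2$, and $\ell_n$ is a nonzero number. For any series $y$ the Leibniz rule
gives
$$
\ell(y\phi)=\sum_{i\ge0}b_i\,(D^iy)\,\phi,\qquad
b_i=\sum_j\binom ji\ell_j\,p^{j-i}+O(\la^{n-i-k-2}).
$$
Now $b_0=q$ and $Dq=\pa_\tau p=O(\la^{-k})$. Hence $\ell_j\in C$ for $j>n-k-1$,
and $\ell_{n-k-1}+n\ell_n\rho\in C$. It follows that
\begin{equation}
\begin{split}
b_1&=\hat b_1+nk\,\ell_n\rho\,\la^{n-k-2}+O(\la^{n-k-3}),\\
b_i&=\hat b_i+O(\la^{n-k-3})\qquad(i\ge2),
\end{split}                                                       \label{bi}
\end{equation}
where the $\hat b_i$ have coefficients in $C$, $\deg\hat b_i\le n-i$ and
$\hat b_1=n\ell_n\la^{n-1}+\dots$.

Let an endomorphism take $\phi$ to $y\phi$, where $y=\sum y_j\la^j$. It
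commutes with $\pa_\tau$, so $\pa_\tau(y\phi)=\ell(y\phi)$, that is,
\begin{equation}
\pa_\tau y=\sum_{i\ge1}b_i\,D^iy.                                 \label{yt}
\end{equation}
Suppose that $Dy\ne0$, and let $m$ be the largest index with $Dy_m\ne0$. The
coefficient of $\la^{m+n-1}$ in (\ref{yt}) gives
$n\ell_nDy_m=\pa_\tau y_{m+n-1}\in C$. So the set $\cP$ of elements of $\cF$
annihilated by some power of $D$ equals $C[y_m]$ and lies in $D\cF$. It is
stable under $\pa_\tau$.

By (\ref{bi}), the coefficients of $\la^{j+n-1}$ in (\ref{yt}) for
$j=m-1,\dots,m-k$ show successively that $y_j\in\cP$. The next coefficient
gives
$$
Dy_{m-k-1}+k\rho\,Dy_m\in\cP .
$$
As $Dy_m$ is a nonzero constant, this means that $\rho\in D\cF$, a
contradiction. Thus $Dy=0$. Multiplication by $y$ is then $\cK$-linear, and it
agrees with the endomorphism on the generator $\phi$. \ep

\st{Lemma 6.} {\it Let $a$ be fast, let $\om_a\ne0$, and let $L_b$ be
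isomorphic to $L_a$. Then there are $c_{kl}\in C$ such that
\begin{equation}
p_{a,k}-p_{b,k}-\sum_{l<k}c_{kl}\,p_{b,l}\in D\cF+C\qquad(k\ge1). \label{pp}
\end{equation}
Moreover $\cK\om_b=\cK\om_a$, and the edges of $a$ and $b$ have the same
$\nu$.}

\pf Let the isomorphism take $\phi_b$ to $s\phi_a$. Being $\cK$-linear, it
shifts all degrees by $\deg s$. Multiplication by $\la$ is an endomorphism of
$L_b$. By Lemma 5 it corresponds to multiplication in $L_a$ by a series
$\mu(\la)$ of degree one with coefficients in $C$. So $y(\la)\phi_b$ is taken
to $y(\mu(\la))s\phi_a$. Applied to $D\phi_b=p_b\phi_b$, this gives
$$
p_b(\mu(\la))=p_a(\la)+Ds/s .
$$
Hence $\mu=\la+O(1)$. Write $s=s_0\la^{m}\tilde s$ with
$\tilde s=1+O(\la^{-1})$. Then $Ds/s=Ds_0/s_0+D\log\tilde s$, and the
coefficient of $\la^{-k}$ gives (\ref{pp}). By Lemma 4, $\om_a\in\cK\om_b$.

The relations (\ref{pp}) are unitriangular, so relations of the same form hold
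with $a$ and $b$ interchanged. Suppose that one of the edges has $\nu=2$ and
the other has $\nu=1$. For $k\equiv3$ modulo $6$ the $k$-th flux of the first
edge lies in $D\cF+C$. This leaves relations (\ref{rel}) for the channel of the
second edge with all $c'_{kl}=0$, contrary to Lemma 4. \ep

\st{Lemma 7.} {\it Let the symmetry be higher on the edge $i$, and let
$M_i\ne0$. Put $J=\{j:M_j\ne M_i\}$. Then $M_i\cap M_J=0$, and $\nu_j=\nu_i$
for all $j\notin J$.}

\pf Let $a$ be a fast channel of $i$. By Lemma 3, $\om_a\ne0$. Each nonzero
line $\cK\om_b$ is a simple module over $\cK[\pa_\tau]$, isomorphic to $L_b$.
So the sum of these lines is a semisimple module. By Lemma 6, its isotypic
component of type $L_a$ is the single line $\cK\om_a$. Let $\pi$ be the
projection onto this component along the others. It fixes those $\om_b$ that
lie in $\cK\om_a$ and annihilates the rest.

If $\pi\om_b\ne0$ for a channel $b$ of an edge $j$, then $M_j=M_i$ by Lemma 3.
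Hence $\pi M_J=0$. Suppose that $M_i\cap M_J\ne0$. This space is obtained by
extension of scalars from $\cF(D)$, so it contains a nonzero image $\om$ of a
form from $\Omega_i$. By (\ref{im}), $\om=S\om_a+S'\om_{\bar a}$ with $S\ne0$.
Then $\pi\om$ equals either $\om$ or $S\om_a$. Both are nonzero, a
contradiction.

If $j\notin J$, then $\pi M_j\ne0$. So $L_b\cong L_a$ for some channel $b$ of
$j$, and $\nu_j=\nu_i$ by Lemma 6. \ep

\st{Proof of Theorem 1.} Put two edges into the same block if
$M_i=M_j\ne0$, and let each edge with $M_j=0$ be a block by itself. By Lemma 7
the sum of the spaces $M_I$ is direct. This proves (i), and the same lemma
gives (ii). For a determined condition we have $r(I)\ge|I|$ and
$\sum r(I)=N$, whence $|I|=r(I)\le2$.

For (iii), let $\cT$ be the kernel of $\Omega\to M$, that is, the torsion of
$\Omega$. It has finite dimension over $\cF$, since $\Omega$ is finitely
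generated and $\cF[D]$ is Noetherian. We check that $\cT$ satisfies the
Frobenius condition (compare \cite{amp}). The map taking $\theta\in\cT$ to the
class of $d\theta$ in $\wedge^2_{\cF}(\Omega/\cT)$ is $\cF$-linear and commutes
with $D$. Its image is therefore finite-dimensional and $D$-invariant. Clearing
denominators embeds $\Omega/\cT$ in a free $\cF[D]$-module. In the exterior
square of a free module, $D$ raises the total order of every nonzero element by
one, because it multiplies the leading symbol by the sum of its two variables.
So the image is zero.

Thus near a generic point $\cT$ is spanned by the differentials of finitely
many functions $w$. Since $D\cT\subset\cT$, we have $w_t=W(w)$. The spans of
the forms $dD^ku^j$, $dD^kv^j$ of the different blocks are independent in $M$,
and hence independent modulo $dw$. This is (iii). \ep

As an example, take a condition $u_x=Q(t,u,u_t,u_{tt},\dots)$ of any order,
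with $u=(u^1,\dots,u^N)$. The $du^j$ form a basis of $M$, so the condition is
determined. Under the hypothesis of Theorem 1, $M_I$ is spanned by the $du^j$,
$j\in I$. Hence each $Q^j$ contains only the fields of its own block, of which
there are at most two.

\vspace{3mm}
Let us pass to the conditions $Q(u,u_x)=0$. We use the following result of
\cite{hab}, \cite{aggh}, carried over to arbitrary $\alpha,\beta$ by a shift of
$u$ and a scaling of $x,t$. {\it On one edge, a condition $Q(u,u_x)=0$ is
compatible with $g_3^++g_3^-$ for $\nu=1$, or with $g_5^++g_5^-$ for $\nu=2$,
if and only if it has the form (\ref{l1}) or (\ref{l2}), respectively.} The
symmetries written in those papers are proportional to these, by the uniqueness
noted after Lemma 2.

\st{Proof of Theorem 2.} The condition defines an $N$-dimensional manifold
$\Gamma$ in the space of the $u^j,v^j$. The module $\Omega$ is the direct sum
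of $\cF\,dt$ and the free module on the differentials of coordinates of
$\Gamma$. Hence $C=\CC$, and $r(J)$ is the dimension of the projection of
$\Gamma$ to the Cauchy data of the edges in $J$. Suppose that the condition is
compatible. By Theorem 1, near a generic point $\Gamma$ is a product of curves
belonging to single edges and of surfaces belonging to pairs. Each factor is a
compatible condition by itself.

{\it One edge.} Let $a$ be a fast channel. By Lemma 3 both $\om_a$ and
$\om_{\bar a}$ are nonzero. They span the same line, so
$L_{\bar a}\cong L_a$ and (\ref{pp}) holds with $b=\bar a$. Let $\sigma$ be a
parameter on the curve, and take $\gamma(d\sigma)=1$ in the proof of Lemma 4.
Then
$$
\theta_a=-\theta_{\bar a}=\pm\big(v'(\sigma)\,du-u'(\sigma)\,dv\big),
$$
so $\theta_a(g)=0$ means exactly that the condition is compatible with $g$. By
(\ref{tan}), it is compatible with
$$
g_k^++g_k^-+\sum_{l<k}c_{kl}\,g_{\bar a,l}\qquad\mbox{for every }k .
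$$
The reflection $t\to-t$ preserves the condition. It takes $g_l^\pm$ to
$-g_l^\mp$, because all exponents are odd. So we may replace $\bar a$ by $a$ in
the last expression. Adding the two expressions and using induction on $k$, we
find that the condition is compatible with all $g_k^++g_k^-$. The result quoted
above now gives (\ref{l1}) or (\ref{l2}). Conversely, these conditions are
compatible with one higher symmetry, and so, by what was just proved, with all
$g_k^++g_k^-$.

{\it Two edges.} Denote their data by $u,v$ and $\tilde u,\tilde v$. Each pair
is a coordinate system on the surface, so
$$
d\tilde u=\kappa_1du+\kappa_2dv,\qquad d\tilde v=\kappa_3du+\kappa_4dv,
\qquad\kappa_i\in\cF .
$$
The image and the kernel of the projection $\pi$ of Lemma 7 are two lines in
the plane $M_I$. Each is spanned by one channel of each edge. After replacing
$x$ by $-x$ on the second edge if necessary, we may assume that channels of
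equal sign span the same line. Comparing components in (\ref{im}), we get
$$
\kappa_3+\kappa_4\Lambda_\pm
=\tilde\Lambda_\pm\circ(\kappa_1+\kappa_2\Lambda_\pm).
$$
By (\ref{La}), the terms of orders $2,1,0$ give $\kappa_2=0$,
$\kappa_4=\kappa_1$ and $\kappa_3=\pm D\kappa_1$ for both signs. So
$\kappa_3=0$, $\kappa_1$ is a nonzero number $\epsilon$, and
$\tilde\Lambda_\pm=\Lambda_\pm$. In particular $\tilde u=\epsilon u+c$.

The next two terms of (\ref{La}) give $\tilde f'(\epsilon u+c)=f'(u)$ and then
$\tilde v=\epsilon v$. Since $f$ and $\tilde f$ have no constant terms,
$\tilde f(\epsilon u+c)=\epsilon f(u)$. Comparison of the exponentials gives
$\epsilon^2=1$. This is (\ref{l3}). Conversely, (\ref{l3}) identifies the two
equations by a point transformation. It is compatible with any symmetry of the
first equation taken together with its image on the second edge. \ep

We end with the weighted Kirchhoff condition
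\begin{equation}
u^1=\dots=u^N,\qquad \sum_jm_ju^j_x=Q(u^1),\qquad m_j\ne0,\quad N\ge3.
                                                                  \label{kir}
\end{equation}
Here the planes $M_j$ are distinct, and all of them contain $du^1$. By Lemma 7,
whatever the weights are, (\ref{kir}) is compatible with no symmetry that is
higher on even one edge.

The higher integrals of motion are lost as well. A combination of the standard
integrals is conserved, after the addition of a local vertex term, only if its
flux $\sum c_{a,k}p_{a,k}$ lies in $D\cF$. Put
$$
g^j=m_j^{-1}\sum_k\big(c_{(j,+),k}\,g_{(j,+),k}
-c_{(j,-),k}\,g_{(j,-),k}\big).
$$
Repeat the derivation of (\ref{tan}) with the maps $\gamma$ given by the
coordinate vector fields of $\Gamma$. It shows that the vector
$(g^j,\pa_xg^j)$ is skew-orthogonal to $\Gamma$ with respect to the form
$\sum m_j\,dv^j\wedge du^j$. As $\Gamma$ is Lagrangian, this vector is tangent
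to $\Gamma$, so the $g^j$ form a compatible symmetry. Hence $c_{a,k}=0$ for all
exponents $k>1$.

This agrees with the integrals found in \cite{sob}. There the suitably scaled
and oriented derivatives $u^j_x$ are also required to be equal. The resulting
condition is not determined, and in Theorem 1 it is a single block with $r=2$,
all of whose edges carry one solution of the equation on the line.

\end{document}
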